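\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\up}{\ensuremath{\mathit{UP}}}
\newcommand{\down}{\ensuremath{\mathit{DOWN}}}
\newcommand{\mpsat}{\textsc{Monotone Planar 3-SAT}}

\title{A Short Proof that Connected Assembly Partitioning\\ is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Connected assembly partitioning asks whether a set of polygonal parts in the plane can be split into two connected subassemblies that come apart under one translation in a given direction. Agarwal, Aronov, Geft, and Halperin proved that the problem is NP-complete, even when all parts are unit-grid squares. Their proof passes through a new variant of \textsc{Planar 3-SAT}, an assembly of interlocking polygons, and a simulation of those polygons by squares. We give one direct reduction from \mpsat. The assembly is a solid rectangle of squares, with three thin slits cut out for each clause and two dangling paths attached. It has no variable gadgets and simulates no rigid polygons.
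\end{abstract}

\section{Introduction}

A plan for putting a product together can be found by taking the product apart: split it into two groups of parts, move one group away, and repeat. When the motion is a single translation, a feasible split can be found in polynomial time~\cite{WL94}. A group is much easier to handle if it is in one piece, and Wilson et al.~\cite{WKLL95} asked how hard the problem becomes when both groups must be connected. Agarwal, Aronov, Geft, and Halperin~\cite{AAGH21} showed that it becomes NP-complete, even for unit-grid squares. We give a simpler proof of their theorem.

\paragraph{Our contributions.}
We use the terminology of~\cite{AAGH21}. An \emph{assembly} $A$ is a finite set of polygons, its \emph{parts}, with rational vertices and disjoint interiors. Two parts are \emph{adjacent} if they share a segment of positive length, and connectivity always refers to this adjacency. A \emph{connected partition} in direction $\vec d$ divides $A$ into two non-empty connected sets, the first of which can be translated to infinity along $\vec d$ without overlapping the interior of the second. The problem \textsc{PPCST} (\textsc{Planar Partitioning into Connected Subassemblies using a Single Translation}) asks, given $A$ and $\vec d$, whether a connected partition exists. Its restriction to assemblies of unit squares centered at integer points is \textsc{PPCST-GRID}. We prove that both problems are NP-complete (Theorem~\ref{thm:main}).

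The proof in~\cite{AAGH21} starts from \mpsat{} and has three stages. The first shows, by two rounds of rewriting, that this problem stays hard when every 3-clause has two neighboring variables. The second builds an assembly of polygons, with hooks that tie each clause to the clause enclosing it. The third redesigns the clauses, hooks, and variables so that they still work when broken into squares.

We start from the same problem and go straight to squares. The main idea is to put the variables on a \emph{diagonal} of a solid rectangle, with the positive clauses reaching out to the left and the negative clauses to the right. A variable can then be a single square, since blocking within its column carries its value to its occurrences. One row of squares that is forced upward can lift all the positive clauses at once, so clauses need not be hooked to each other. The only gadget inside the rectangle is a slit with two bends, and three such slits express any clause, whether or not it has neighboring variables.

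\paragraph{Related work.}
Kavraki and Kolountzakis~\cite{KK95} proved NP-completeness when the motion may consist of many translations. For a single translation, the only earlier proof we know is that of~\cite{AAGH21}, and we take several ideas from it. Besides the source problem, these are the encoding of a truth value as the side of the partition, the view of a clause as a connection that must pass through one of its literals, and the dangling row on top of the assembly. The cut-vertex argument in Lemma~\ref{lem:arms} adapts the one in~\cite[Section~3.2]{AAGH21}. Splitting a clause by means of auxiliary variables is standard. The SAT variant of~\cite{AAGH21} has other uses~\cite{CGSW22}, and that paper also contains algorithms; we revisit neither. Schmidt et al.~\cite{SMHBF18} give polynomial-time partitioning algorithms for polyominoes whose holes are orthogonally convex.

\section{Monotone Planar 3-SAT}\label{sec:sat}

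An instance of \mpsat{} is a CNF formula $\phi$ together with a drawing. Each clause has at most three literals, which are either all positive or all negative. The variables are drawn as disjoint segments of a vertical line. Each clause is a vertical segment, to the left of the line if it is positive and to the right if it is negative. It is joined to each of its variables by a horizontal segment, called a \emph{leg}, and the drawing has no other intersections. De Berg and Khosravi~\cite{dBK12} proved that deciding whether such a formula is satisfiable is NP-complete. (We have turned their drawing by a right angle.) This is the only result we use without proof.

Let $\phi$ have $n$ variables and $m$ clauses. By drawing close parallel copies of legs, and lengthening segments slightly if needed, give every clause exactly four legs, of which the middle two are copies of the same leg. For a 3-clause this just doubles the middle leg. We call the middle two legs \emph{inner} and the other two \emph{outer}.

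Go through the variables from bottom to top. For each one, list its positive legs from bottom to top, then the variable itself, then its negative legs from bottom to top. Number the resulting list $3,6,\dots,N-3$, where $N=3(n+4m+1)$. We identify variables and legs with their numbers, and write $v(s)$ for the variable of a leg $s$. For a variable $s$ we put $v(s)=s$. The numbering has three properties.

\begin{itemize}
\item[(P1)] A variable and its legs are consecutive multiples of $3$. Positive legs have $s<v(s)$, and negative legs have $s>v(s)$.
\item[(P2)] The legs $a<p<q<b$ of a clause satisfy $q=p+3$ and $v(q)=v(p)$.
\item[(P3)] The intervals $[a,p]$ and $[q,b]$, taken over all clauses of one sign, are pairwise disjoint or nested.
\end{itemize}

The first two hold by construction. For (P3), each of the pairs $a,p$ and $q,b$ forms an arc together with the piece of the clause segment between them. The arcs of one sign are disjoint and lie on one side of the line, so their endpoints do not alternate. The numbering preserves the order of these endpoints.

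\section{Hardness of Connected Assembly Partitioning}\label{sec:hardness}

We identify each unit square with its center in $\mathbb Z^2$ and take $\vec d$ to point upward. A connected partition of $A$ is then a division into non-empty connected sets \up{} and \down{} such that
\begin{equation}\label{eq:column}
\text{in each column, no square of \down{} lies above a square of \up.}
\end{equation}
Two squares \emph{touch} if they share at least a corner. A path of squares is specified by its ends and its bends.

\subsection{The Construction}

We cut slits out of the rectangle $B=\{-N,\dots,2N\}\times\{0,\dots,N\}$. The variable $v$ will be represented by the square $(v,v)$, with \up{} meaning true.

\paragraph{Brackets.}
Let $g=(x_1,y_1)$ and $h=(x_2,y_2)$ with $y_1+1<y_2$, and let $t$ be an integer that is less than both $x_1,x_2$ or greater than both. Put $\varepsilon=-1$ in the first case and $\varepsilon=1$ in the second. The \emph{bracket} $K(t;g,h)$ is the path
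\[
(x_1+\varepsilon,y_1)\to(t+\varepsilon,y_1)\to(t+\varepsilon,y_2)\to(x_2+\varepsilon,y_2).
\]
It \emph{opens to the right} ($\sqsubset$) in the first case and \emph{to the left} ($\sqsupset$) in the second. It has two horizontal \emph{prongs} and a vertical \emph{back}. The squares $g$ and $h$, just beyond the tips of the prongs, are its \emph{gates}. The squares $(t,y)$ with $y_1<y<y_2$, just inside the back, form its \emph{pocket}. A division of the assembly into \up{} and \down{} \emph{respects} a bracket if the following holds.
\begin{itemize}
\item[$\sqsubset$:] If the pocket meets \up, then a gate is in \up.
\item[$\sqsupset$:] If the pocket meets \down, then a gate is in \down.
\end{itemize}

\paragraph{The clause gadget.}
Put $g_s=(v(s),s)$ for an outer leg $s$, and $g_s=(s,s)$ for an inner leg $s$. A clause with legs $a<p<q<b$ gets three brackets:
\[
\begin{array}{l|ccc}
 & \text{long} & \text{long} & \text{short}\\ \hline
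\text{positive clause} & K(a-p;\,g_a,g_p) & K(q-b;\,g_q,g_b) & K(v(p);\,g_p,g_q)\\
\text{negative clause} & K(N+p-a;\,g_a,g_p) & K(N+b-q;\,g_q,g_b) & K(v(p);\,g_p,g_q)
\end{array}
\]
For a positive clause, the long brackets open to the right and the short one opens to the left; see Figure~\ref{fig:clause}. They will play the roles of
\[
v(a)\lor p,\qquad q\lor v(b),\qquad \lnot p\lor\lnot q\lor v(p),
\]
where $p$ and $q$ act as auxiliary variables. For a negative clause the orientations are reversed.

\begin{figure}[tb]
\centering
\begin{minipage}{0.88\textwidth}
\footnotesize
\begin{verbatim}
        ..................................   uuuuuuuuuuuuuuuuuuuuuuuuuuuuuu----
v(b)=21 ..............................V...   uuuuuuuuuuuuuuuuuuuuuuuuuuuuuu----
        ..................................   uuuuuuuuuuuuuuuuuuuuuuuuuuuuuu----
        ..................................   uuuuuuuuuuuuuuuuuuuuuuuuuuuu------
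   b=18 ..############################o...   uu############################----
        ..#*..............................   uu#uuuuuuuuuuuuuuuuuuuuuuuuu------
        ..#*..............................   uu#uuuuuuuuuuuuuuuuuuuuu----------
v(p)=15 ..#*....................V.........   uu#uuuuuuuuuuuuuuuuuuuuu----------
        ..#*..............................   uu#uuuuuuuuuuuuuuuuuuuuu----------
        ..#*..............................   uu#uuuuuuuuuuuuuuuuuuu------------
   q=12 ..###################o####........   uu###################u####--------
        ........................*#........   uuuuuuuuuuuuuuuuuuuuuu---#--------
        ........................*#........   uuuuuuuuuuuuuuuuuu-------#--------
   p= 9 ..################o#######........   uu################-#######--------
        ..#*..............................   uu#uuuuuuuuuuuuuuu----------------
        ..#*..............................   uu#uuuuuuuuuuuuu------------------
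v(a)= 6 ..#*...........V..................   uu#uuuuuuuuuuuuu------------------
        ..#*..............................   uu#uuuuuuuuuuuuu------------------
        ..#*..............................   uu#uuuuuuuuuuuuu------------------
   a= 3 ..#############o..................   uu#############u------------------
        ..................................   uuuuuuuuuuuuuuuu------------------
\end{verbatim}
\end{minipage}
\caption{The gadget of a positive clause, in columns $-9,\dots,24$. Left: the removed squares (\texttt{\#}), gates (\texttt{o}), pockets (\texttt{*}), and variable squares (\texttt{V}). Right: \up{} (\texttt{u}) and \down{} (\texttt{-}) when $v(a)$ is true and $v(p),v(b)$ are false.}
\label{fig:clause}
\end{figure}

\paragraph{The complete construction.}
The \emph{upper arm} is the path
\begin{multline*}
(0,N+1)\to(0,N+4)\to(2N+2,N+4)\to(2N+2,N+6)\\
\to(-N-2,N+6)\to(-N-2,-2)\to(0,-2).
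\end{multline*}
The \emph{lower arm} is its image under the half-turn $(x,y)\mapsto(N-x,N-y)$; see Figure~\ref{fig:arms}. The assembly $A$ consists of the two arms and of $B$ with all $3m$ brackets removed. Each arm is an induced path that is joined to the rest of $A$ only at its first square.

The half-turn maps $A$ to the assembly obtained by negating every literal and reversing the numbering. It exchanges the two arms, the two orientations of brackets, \up{} and \down{}, and true and false. This is the symmetry to which we appeal below.

\begin{figure}[tb]
\centering
\begin{minipage}{0.34\textwidth}
\footnotesize
\begin{verbatim}
N+6  UUUUUUUUUUUUUUUUUUUUUUU
     U                     U
N+4  U       UUUUUUUUUUUUUUU
     U       U
N+2  U       U     LLLLLLLLL
     U       U             L
  N  U ................... L
     U ................... L
  0  U ................... L
     U             L       L
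 -2  UUUUUUUUU     L       L
                   L       L
 -4  LLLLLLLLLLLLLLL       L
     L                     L
 -6  LLLLLLLLLLLLLLLLLLLLLLL
      -N     0     N    2N
\end{verbatim}
\end{minipage}
\caption{The upper arm (\texttt{U}), the lower arm (\texttt{L}), and the rectangle $B$ (dots, not to scale).}
\label{fig:arms}
\end{figure}

\begin{lemma}\label{lem:room}
Every square that touches a bracket and is not in that bracket belongs to $A\cap B$. In particular, $A$ contains all gates and pockets. It also contains $(v,v)$ for every variable $v$.
\end{lemma}

\begin{proof}
The brackets avoid the outermost rows and columns of $B$, so for the first claim it suffices to show that no two brackets touch.

Prongs lie in rows divisible by $3$. Two of them share a row only at an inner leg, where they lie on opposite sides of their common gate. The back of a short bracket lies in $0<x<N$ and spans rows $p$ to $p+3$. In this strip, the only other removed squares in rows $p-1$ to $p+4$ are two long prongs of the same clause, on the far side of the gates.

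The back of a long positive bracket lies in $x<0$, and only long positive brackets meet $x\le 0$. By (P3), two of these span disjoint or nested intervals of rows. Disjoint intervals are at least $3$ apart. For nested intervals, the prongs of the inner bracket are at least $3$ rows from those of the outer one. Its back is at least $6$ columns farther to the right, because its interval is at least $6$ shorter. Long negative brackets are symmetric.

Finally, row $v$ meets no prong and no short bracket, so $(v,v)\in A$.
\end{proof}

\subsection{From a Partition to an Assignment}

In this subsection $(\up,\down)$ is any connected partition of $A$.

\begin{lemma}\label{lem:arms}
\up{} contains a square of the top row of $A$, and every square of $A\cap B$ with $x\le0$.
\end{lemma}

\begin{proof}
The top row of $A$ spans all its columns and \up{} is non-empty, so by~\eqref{eq:column} some square $u$ of that row is in \up. Likewise, \down{} meets the bottom row. Every path in $A$ from the bottom row to the part of the upper arm beyond $u$ passes through $u$. Since \down{} is connected, this part lies in \up. It includes the last segment of the arm, which runs below all squares of $B$ with $x\le 0$. Now apply~\eqref{eq:column}.
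\end{proof}

\begin{lemma}\label{lem:bracket}
The partition respects every bracket.
\end{lemma}

\begin{proof}
By symmetry, consider a bracket $K(t;g,h)$ that opens to the right, and suppose that both gates $g=(x_1,y_1)$ and $h=(x_2,y_2)$ are in \down. By~\eqref{eq:column}, \up{} avoids the two downward rays starting at $g$ and $h$. These rays and the bracket fence in the set
\[
R=\{(x,y): t\le x<x_2,\ y_1<y<y_2\}\ \cup\ \{(x,y): x_1<x<x_2,\ y\le y_1\},
\]
whose second part may be empty. That is, every square outside $R$ that is adjacent to $R$ lies in the bracket or on one of the rays. As \up{} is connected and meets the top row of $A$, which is outside $R$, it avoids $R$. In particular it avoids the pocket.
\end{proof}

\begin{lemma}\label{lem:sound}
Setting $v$ true exactly when $(v,v)\in\up$ satisfies $\phi$.
\end{lemma}

\begin{proof}
By symmetry, consider a positive clause with legs $a<p<q<b$, and suppose that $v(a)$, $v(b)$, and $v(p)$ are false. By (P1), the gate $g_a$, the gate $g_b$, and the pocket of the short bracket lie below the squares of these three variables, respectively. Hence they are in \down. The pockets of the two long brackets are in \up{} by Lemma~\ref{lem:arms}. Since the long brackets are respected, $g_p$ and $g_q$ are both in \up. Then the short bracket is not respected, contrary to Lemma~\ref{lem:bracket}.
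\end{proof}

\subsection{From an Assignment to a Partition}

Now fix a satisfying assignment. We extend it to all of $0,3,\dots,N$. In each clause, give $p$ the value opposite to that of $v(a)$, give $q$ the value opposite to that of $v(b)$, and give $a$ and $b$ arbitrary values. Let $0$ be true and $N$ false.

We cut $B$ along a staircase that follows the diagonal, but bulges to the right below a true variable and to the left above a false one. Put $c(0)=0$, $c(N)=N$, and for $s=3,6,\dots,N-3$,
\[
c(s)=\begin{cases}\max\{s,v(s)\}&\text{if $v(s)$ is true,}\\ \min\{s,v(s)\}&\text{if $v(s)$ is false.}\end{cases}
\]
Define $S\subseteq B$ three rows at a time. A square $(x,y)\in B$ with $y\in\{s-1,s,s+1\}$ is in $S$ if and only if
\[
x<c(s),\qquad\text{or}\qquad x=c(s)\text{ and $c(s)$ is true.}
\]
Let \up{} consist of $A\cap S$ and the upper arm, and let $\down=A\setminus\up$. These definitions are compatible with the half-turn symmetry.

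\begin{lemma}\label{lem:stairs}
$S$ is closed under steps to the left and upward within $B$, and \eqref{eq:column} holds.
\end{lemma}

\begin{proof}
On the consecutive numbers formed by one variable and its legs, $c$ is non-decreasing and takes its values among those numbers. So $c$ is non-decreasing everywhere. Each row of $S$ is a prefix of a row of $B$, and its length depends only on $c(s)$ and increases with $c(s)$. This proves the first claim, and~\eqref{eq:column} within $B$.

Considering rows $0$ and $N$, we also see that $S$ contains every square of $B$ with $x\le0$ and none with $x\ge N$. Thus \down{} avoids the region $\{y\ge N+4\}\cup\{x\le0,\ y\ge-2\}$, which is closed upward and contains the upper arm. So no square of \down{} lies above the upper arm. Symmetrically, no square of \up{} lies below the lower arm.
\end{proof}

\begin{lemma}\label{lem:respect}
The division $(\up,\down)$ respects every bracket.
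\end{lemma}

\begin{proof}
For a leg $s$, we have $c(s)\ge v(s)$ if $v(s)$ is true and $c(s)\le v(s)$ otherwise. So the squares of column $v(s)$ in rows $s-1,s,s+1$ are in $S$ exactly when $v(s)$ is true. Hence in each clause $g_a$, $g_b$, and the squares of the short pocket are in \up{} exactly when $v(a)$, $v(b)$, and $v(p)$, respectively, are true.

By symmetry, let the clause be positive. If $v(p)$ is true, then $c(p)=c(q)=v(p)>q$. So $g_p$, $g_q$, and the short pocket are in \up, and all three brackets are respected.

If $v(p)$ is false, then $c(p)=p$ and $c(q)=q$. By the values chosen for $p$ and $q$, exactly one of $g_a,g_p$ and exactly one of $g_q,g_b$ is in \up. So the long brackets are respected. As the clause is satisfied, $g_a$ or $g_b$ is in \up. Hence $g_p$ or $g_q$ is in \down, and the short bracket is respected too.
\end{proof}

\begin{lemma}\label{lem:connected}
\up{} and \down{} are connected.
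\end{lemma}

\begin{proof}
By symmetry, consider \up. The upper arm is adjacent to $(0,N)\in A\cap S$, and the whole leftmost column of $B$ is in $A\cap S$. So it suffices to join each square $z=(x,y)\in A\cap S$ with $x>-N$ to column $x-1$ by a path in $A\cap S$.

The left neighbor of $z$ is in $S$. If it is in $A$, we are done. Otherwise it is in a bracket $K$, and we walk around $K$. The walk uses only squares outside $K$ that touch $K$, so it stays in $A$ by Lemma~\ref{lem:room}. We check that it stays in $S$.

Suppose first that $K$ opens to the left, or that $z$ is a gate of $K$. Go up until the left neighbor is no longer in $K$, and step left. This stays in $S$ by Lemma~\ref{lem:stairs}.

In the remaining case, $K$ opens to the right and $z$ is in its pocket. By Lemma~\ref{lem:respect}, some gate $(x',s)$ of $K$ is in $S$. By its definition, $S$ then contains rows $s-1,s,s+1$ of $B$ up to column $x'$. Move along the pocket until next to the prong in row $s$. This vertical segment has both ends in $S$, so it lies in $S$. Then follow the inner side of the prong to column $x'$, pass through the gate, and return along the outer side to column $x-1$.
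\end{proof}

\begin{theorem}\label{thm:main}
\textsc{PPCST-GRID} and \textsc{PPCST} are NP-complete. This holds even for connected assemblies of unit-grid squares in which every hole is a bracket.
\end{theorem}

\begin{proof}
Both problems are in NP. Given a proposed partition, compute the adjacencies by comparing pairs of edges, and test each side for connectivity. Then triangulate the parts and check, for each moving triangle and each stationary one, that the region swept by the former misses the interior of the latter.

The assembly $A$ has $O((n+m)^2)$ squares and can be constructed in polynomial time. By Lemmas~\ref{lem:sound}, \ref{lem:stairs}, and~\ref{lem:connected}, it has a connected partition in the upward direction if and only if $\phi$ is satisfiable. So \textsc{PPCST-GRID} is NP-hard, and so is the more general \textsc{PPCST}.

Whether or not $\phi$ is satisfiable, the walks in the proof of Lemma~\ref{lem:connected}, with $B$ in place of $S$, show that $A$ is connected. The arms enclose nothing, so by Lemma~\ref{lem:room} the holes of $A$ (the bounded components of its complement) are exactly the brackets.
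\end{proof}

\section{Conclusion}

The hard instances above have very plain holes: each is a path one square wide with two bends. A path with at most one bend is orthogonally convex, so it falls within the class of holes treated in polynomial time by Schmidt et al.~\cite{SMHBF18}. Our reduction does rely on brackets of unbounded length, and it would be interesting to know whether the problem remains hard when every hole has bounded size.

\end{document}
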